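# A short proof of the Fukaya–Seidel–Smith theorem on exact Lagrangians in cotangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove that a closed exact spin Lagrangian of Maslov class zero, in the cotangent bundle of a closed simply connected spin manifold, is Floer-theoretically isomorphic to the zero section. Beyond the basic properties of Floer cohomology and its product, the only fact about holomorphic curves that we use is one application of Stokes' theorem.

## 1. Introduction

All manifolds are connected, and $\mathbb K$ is any field.

**Theorem.** *Let $N$ be a closed, simply connected spin manifold. Let $L\subset T^*N$ be a closed exact Lagrangian submanifold which is spin and has vanishing Maslov class. Then:*

1. *The projection $\pi:L\to N$ has degree $\pm1$.*
2. *The map $\pi^*:H^*(N;\mathbb K)\to H^*(L;\mathbb K)$ is an isomorphism.*
3. *If $L_0,L_1$ are two such submanifolds meeting transversally, then $|L_0\cap L_1|\ge \dim H^*(N;\mathbb K)$.*

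### Previous work

Fukaya, Seidel and Smith [FSS1] proved this for $\operatorname{char}\mathbb K\ne2$. They used real algebraic approximation and the generation of the Fukaya category of a Lefschetz fibration by thimbles. Nadler [N] independently obtained an essentially equivalent result using constructible sheaves.

Stronger statements are now known. By work of Abouzaid [A], Kragh [K1] and Abouzaid–Kragh [AK], the projection is a simple homotopy equivalence for every closed $N$ and every closed exact $L$. Guillermou [G] proved homotopy equivalence by microlocal sheaf theory. Husin and Kragh [HK] reproved homology equivalence and the vanishing of the Maslov class, using Floer theory with coefficients in chains on path spaces.

The simplest earlier proof of the Theorem that I know is Kragh's [K2], which also treats non-simply-connected bases. It has four parts:

- It constructs a local, "fibre-wise" Floer homology.
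- It shows that this forms a local system on the Grassmann bundles of $N$.
- It proves a fibre-wise Poincaré duality and, by a birth–death analysis, an index-shift isomorphism.
- It identifies the first page of a spectral sequence with a Morse complex with local coefficients.

As noted in [K2, §2], the local system and the identification of the differential are needed even in the simply connected case.

### What is new

The contribution of this paper is the proof. It needs none of those four constructions. It also uses no generation theorem, decomposition of the diagonal, $A_\infty$-module or sheaf.

After an isotopy and a dilation, a closed exact Lagrangian $\Gamma$ meets a disc bundle in a union of fibres. This filters $CF^*(\Gamma,L)$ with graded pieces computing $V=HF^*(\text{fibre},L)$. Taking $\Gamma$ isotopic to $L$ gives $V\neq0$. This much was proposed as a heuristic in [FSS2, Remark 0.2], with the comment that it seems hard to control the homology class of $L$ in this way. Categorical versions of the decomposition appear in [CDGG] and [HHL].

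Our observation is that the same filtration, with $\Gamma$ isotopic to the *zero section*, finishes the proof, because it is compatible with products. It yields morphisms $L\to N\to L$ whose composite sends any given nonzero top-degree vector of $V$ to any given bottom-degree vector. But $L$ has no endomorphisms of negative degree, and only scalars in degree zero. So $\dim V=1$ and $L\cong N$. No differential between different graded pieces is ever computed.

Several other ideas are borrowed. The Stokes argument is that of Abouzaid–Seidel [AS, Lemma 7.2], and we give it in full. Large perturbations by the differential of a Morse function are used in [K2]. The choice of Morse function, the attention to extreme degrees, and Steps 4 and 5 below follow [FSS1]. No result of these papers is assumed.

## 2. Standard facts

Let $n=\dim N$, $\lambda=p\,dq$, $\omega=d\lambda$ and $F_x=T_x^*N$. We identify $N$ with the zero section.

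A *brane* is an exact Lagrangian with a grading and a spin structure, which is either closed or the image of a fibre under a compactly supported Hamiltonian isotopy. The hypotheses allow us to make $N$ and $L$ into branes. Below, $\Gamma$ is any brane and $P,Q$ are closed branes.

We use ordinary, unwrapped Floer cohomology over $\mathbb K$, with the following basic properties ([F]; [S, §§8, 11, 12]).

**(F1) Groups and products.** $HF^*(\Gamma,P)$ is finite-dimensional and $\mathbb Z$-graded. If $\Gamma$ and $P$ are transverse, it is computed by a complex with one generator for each intersection point. Its Euler characteristic is the intersection number, up to sign. Counting triangles gives an associative product
$$HF^j(P,Q)\otimes HF^k(\Gamma,P)\to HF^{j+k}(\Gamma,Q),$$
with identity elements $1_P\in HF^0(P,P)$.

We call a family of linear maps $t_P$ *natural* if $t_Q(\gamma v)=\gamma\, t_P(v)$ for all $\gamma\in HF^*(P,Q)$.

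**(F2) Invariance.** The groups and products are independent of auxiliary choices. A compactly supported Hamiltonian isotopy from $\Gamma$ to $\Gamma'$ induces natural isomorphisms $HF^*(\Gamma,P)\cong HF^*(\Gamma',P)$.

**(F3) Relation to Morse theory.** $HF^*(P,P)\cong H^*(P;\mathbb K)$. If $f$ is a Morse function on $N$, a critical point of index $k$ has degree $k$ in $CF^*(\operatorname{graph}(-df),N)$. Here the graph is graded by its isotopy from $N$.

**(F4) Poincaré duality.** The product $HF^{n-k}(Q,P)\otimes HF^k(P,Q)\to HF^n(P,P)\cong\mathbb K$ is a perfect pairing.

We also use handle trading ([M, Theorem 8.1], applied to a function and then to its negative).

**(M)** A closed simply connected manifold of dimension $n\ge6$ has a Morse function with exactly one critical point of index $0$, exactly one of index $n$, and none of index $1$ or $n-1$.

### Conventions

Grade each fibre $F_x$ so that $HF^*(F_x,N)=\mathbb K$ lies in degree $0$. Choose a metric on $N$, and put $\rho=|p|$ and $D_c=\{\rho\le c\}$. Scale the metric so that $L\subset\operatorname{int}D_1$. **From now on $P,Q\in\{N,L\}$**, and naturality refers to these two branes.

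We use Hamiltonian perturbations supported in $\operatorname{int}D_1$. We use compatible, domain-dependent almost complex structures that are cylindrical on $\{\rho\ge1\}$, so that there
$$\lambda\circ J=d\rho .$$
The generators of $CF^*(\Gamma,P)$ are Hamiltonian chords from $\Gamma$ to $P$, and they lie in $\operatorname{int}D_1$. Every strip or triangle therefore lies in $\operatorname{int}D_1$ near its punctures, so generic data of this kind are regular. (The data on a triangle need only converge rapidly to those of the strips along the ends.)

Strips $\mathbb R\times[0,1]$ have $\mathbb R\times\{0\}$ on $\Gamma$, input at $+\infty$ and output at $-\infty$. For both strips and triangles, the side on $\Gamma$, with its boundary orientation, runs from the output to the input in $CF^*(\Gamma,P)$.

## 3. The filtration

Call a brane $\Gamma$ *straight* if
$$\Gamma\cap D_2=(F_{x_1}\cup\dots\cup F_{x_m})\cap D_2$$
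for some distinct points $x_1,\dots,x_m\in N$. We call $F_{x_j}\cap D_2$ the $j$-th *sheet*.

Write $\lambda|_\Gamma=-dh$. Since $\lambda$ vanishes on fibres, $h$ has a constant value $h_j$ on the $j$-th sheet. Number the sheets so that $h_1\le\dots\le h_m$. Let $k_j$ be the degree of the intersection point $x_j$ for the pair $(\Gamma,N)$.

**Lemma 1.** *If $\Gamma$ is straight, there are subcomplexes*
$$CF^*(\Gamma,P)=C_1(P)\supset C_2(P)\supset\dots\supset C_{m+1}(P)=0,$$
*preserved by the products with $CF^*(P,Q)$, and natural isomorphisms*
$$H^k\big(C_j(P)/C_{j+1}(P)\big)\cong HF^{k-k_j}(F_{x_j},P).$$

*Proof.* Each generator starts on a sheet. Let $C_j(P)$ be the span of those starting on sheets $j,\dots,m$.

Let $u$ be a strip with boundary on $(\Gamma,P)$, or a triangle with boundary on $(\Gamma,P,Q)$. Suppose that its input in $CF^*(\Gamma,P)$ starts on sheet $j$, and its output starts on sheet $l$. We claim:
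$$\text{if $u$ is not contained in $D_1$, then } h_l>h_j. \tag{$*$}$$

Choose $c\in(1,2)$ which is a regular value of $\rho\circ u$ and of its restriction to the boundary, and for which $\Sigma=\{\rho\circ u\ge c\}$ is nonempty. Then $\Sigma$ is a compact surface with corners. On it $u$ is $J$-holomorphic, and $du\neq0$ along the nonempty level set $\{\rho\circ u=c\}$. Hence $\int_\Sigma u^*\omega>0$.

Since $P,Q\subset D_1$, the boundary of $\Sigma$ has only two parts.

- *The level set $\{\rho\circ u=c\}$.* If $\xi$ is a positively oriented tangent vector to it, then $i\xi$ points into $\Sigma$. Therefore
$$\lambda(du(\xi))=-\lambda(J\,du(i\xi))=-d\rho(du(i\xi))\le0 .$$
- *The part of the $\Gamma$-side where $\rho\circ u\ge c$.* The form $\lambda$ vanishes on the sheets. So its integral over this part equals its integral over the whole $\Gamma$-side, which is $h_l-h_j$.

Stokes' theorem gives $0<\int_\Sigma u^*\omega\le h_l-h_j$, proving $(*)$.

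If instead $u$ is contained in $D_1$, its $\Gamma$-side stays on one sheet, so $l=j$. Thus $l\ge j$ in all cases, and the differential and products preserve the filtration. Moreover, the curves with $l=j$ are exactly the curves in $D_1$ whose $\Gamma$-side lies on sheet $j$.

Now use the same auxiliary data for $F_{x_j}$, which is itself straight, with one sheet. By $(*)$, all its strips and triangles lie in $D_1$. They are therefore exactly the curves just described, and in particular they are regular. Give $F_{x_j}$ the grading and spin structure that agree with those of $\Gamma$ on the sheet. Then $C_j(P)/C_{j+1}(P)$ equals $CF^*(F_{x_j},P)$, including signs and products. Returning to our standard grading of the fibre shifts degrees by $k_j$. ∎

**Lemma 2.** *For all $x,y\in N$ there are natural, degree-preserving isomorphisms $HF^*(F_x,P)\cong HF^*(F_y,P)$.*

*Proof.* Take an isotopy of $N$ moving $x$ to $y$. Its cotangent lift is a Hamiltonian isotopy moving $F_x$ to $F_y$. Cut off the Hamiltonian outside a sufficiently large disc bundle. The resulting time-one map $\phi$ satisfies $\phi(F_x)\cap D_2=F_y\cap D_2$. By (F2) and Lemma 1 with $m=1$, there are natural isomorphisms
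$$HF^k(F_x,P)\cong HF^k(\phi(F_x),P)\cong HF^{k-k_1}(F_y,P).$$
Taking $P=N$ shows that $k_1=0$. ∎

We may therefore write
$$V^*(P)=HF^*(F_x,P)$$
without specifying $x$. In particular $V^*(N)=\mathbb K$, in degree $0$.

**Lemma 3.** *Every closed brane $\Gamma$ transverse to $N$ is Hamiltonian isotopic to a straight brane. The isotopy preserves the points of $\Gamma\cap N$ and their degrees, and multiplies the values of $h$ at these points by a common positive constant.*

*Proof.* Take cotangent coordinates $(q,p)$ centred at $x\in\Gamma\cap N$. By transversality, in a neighbourhood $U$ of $x$ the brane is a graph $\{q=\nabla g(p)\}$, with $g(0)=0$ and $\nabla g(0)=0$. Let $\chi$ be a cutoff function supported in the unit ball and equal to $1$ near $0$. Put
$$g_s(p)=\big(1-s\chi(p/\varepsilon)\big)\,g(p),\qquad 0\le s\le1 .$$
On $|p|\le\varepsilon$ we have $\nabla g_s=O(\varepsilon)$. So for small $\varepsilon$, the graphs $\{q=\nabla g_s(p)\}$ define a Lagrangian isotopy of $\Gamma$ supported in $U$. Each graph meets $N$ only at $x$, and transversally.

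On these graphs $\lambda=d(p\cdot\nabla g_s-g_s)$. This primitive vanishes at $p=0$ and is independent of $s$ for $|p|\ge\varepsilon$. So exactness and the value $h(x)$ are preserved.

Do this at every point of $\Gamma\cap N$. By compactness, the resulting brane agrees with a union of fibres in $D_\eta$ for some small $\eta>0$. Now apply the dilations $p\mapsto Rp$ for $1\le R\le2/\eta$. They preserve exactness, multiply $h$ by $R$, and end at a straight brane.

An isotopy through closed exact Lagrangians is induced by a compactly supported Hamiltonian isotopy. The intersections with $N$ stay transverse throughout, so their degrees do not change. ∎

## 4. Proof of the Theorem

Until Step 5, assume $n\ge6$.

### Step 1. $V^*(L)\ne0$

Perturb a copy of $L$ by a Hamiltonian isotopy to be transverse to $N$. Straighten it by Lemma 3, and call the result $\Gamma$. If $V^*(L)=0$, then every graded piece of $CF^*(\Gamma,L)$ in Lemma 1 is acyclic, so $HF^*(\Gamma,L)=0$. But $HF^*(\Gamma,L)\cong H^*(L;\mathbb K)\ne0$ by (F2) and (F3).

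### Step 2. Two natural maps

*There are natural maps*
$$r:HF^k(N,P)\to V^k(P),\qquad \sigma:V^k(P)\to HF^{k+n}(N,P)$$
*with the following property. If $V^*(P)$ is concentrated in degrees $[a,b]$, then $r$ is bijective for $k=a$, and $\sigma$ is bijective for $k=b$.*

Choose $f$ as in (M). On $\operatorname{graph}(-df)$ we may take $h=f$. Straighten this graph by Lemma 3, and call the result $\Gamma$. Its sheets correspond to the critical points of $f$, with the minimum first and the maximum last. By (F3),
$$k_1=0,\qquad k_m=n,\qquad 2\le k_j\le n-2\quad\text{for }1<j<m .$$
Write $C_j=C_j(P)$. By (F2) and Lemmas 1 and 2, we have natural isomorphisms
$$H^k(C_1)\cong HF^k(N,P),\qquad H^k(C_j/C_{j+1})\cong V^{k-k_j}(P).$$
Let $r$ be induced by the projection $C_1\to C_1/C_2$, and $\sigma$ by the inclusion $C_m\to C_1$. Both are natural, because products preserve the filtration.

The graded pieces of $C_2$ have $k_j\ge2$. So $C_2$ has no cohomology in degrees $a$ and $a+1$, and the long exact sequence shows that $r$ is bijective for $k=a$.

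The graded pieces of $C_1/C_m$ have $k_j\le n-2$. So $C_1/C_m$ has no cohomology in degrees $b+n-1$ and $b+n$, and $\sigma$ is bijective for $k=b$.

### Step 3. $V^*(L)$ is one-dimensional, and $L$ is isomorphic to $N$

Step 2 for $P=N$ shows that $e=r(1_N)$ spans $V^*(N)$.

By Step 1, there are a lowest degree $a$ and a highest degree $b$ in which $V^*(L)$ is nonzero. Take **any** nonzero vectors $w\in V^a(L)$ and $v\in V^b(L)$.

By Step 2, $w=r(\alpha)$ for some $\alpha\in HF^a(N,L)$. Naturality gives
$$\alpha e=\alpha\, r(1_N)=r(\alpha)=w .$$

Also by Step 2, $\sigma(v)\ne0$ in $HF^{b+n}(N,L)$. By (F4) there is $\beta\in HF^{-b}(L,N)$ with $\beta\,\sigma(v)\ne0$. By naturality $\sigma(\beta v)\ne0$, so $\beta v$ is a nonzero multiple of $e$. After rescaling $\beta$,
$$\beta v=e .$$

Thus
$$(\alpha\beta)\,v=w\neq0,\qquad\text{where }\ \alpha\beta\in HF^{a-b}(L,L)\cong H^{a-b}(L;\mathbb K).$$
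Ordinary cohomology vanishes in negative degrees, so $a=b$. Since $L$ is connected, $\alpha\beta$ is then a multiple of $1_L$, so $w$ is a multiple of $v$. As $v$ and $w$ were arbitrary,
$$\dim V^*(L)=1 .$$

Now choose $w=v$. Then $\alpha\beta$ is a multiple of $1_L$ which fixes $v$. Likewise $\beta\alpha\in HF^0(N,N)$ is a multiple of $1_N$ which fixes $e$. Therefore
$$\alpha\beta=1_L,\qquad \beta\alpha=1_N .$$

### Step 4. The three conclusions

The degree of $\pi$ is, up to sign, the intersection number of $L$ with a fibre. By (F1) this is $\pm\chi(V^*(L))=\pm1$. This proves (1).

Given $L_0$ and $L_1$, Step 3 provides mutually inverse morphisms $\alpha_i\in HF^*(N,L_i)$ and $\beta_i\in HF^*(L_i,N)$. The map
$$HF^*(L_0,L_1)\to HF^*(N,N),\qquad \gamma\mapsto\beta_1\gamma\alpha_0,$$
is bijective, with inverse $\delta\mapsto\alpha_1\delta\beta_0$. Hence
$$\dim HF^*(L_0,L_1)=\dim H^*(N;\mathbb K).$$
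Together with (F1), this proves (3).

Taking $L_0=L_1=L$ gives $\dim H^*(L;\mathbb K)=\dim H^*(N;\mathbb K)$. A map of degree $\pm1$ between closed oriented manifolds is injective on cohomology, by classical Poincaré duality. This proves (2).

### Step 5. Dimensions below six

Apply the case already proved to $L\times S^6\subset T^*(N\times S^6)$. The projection $\pi\times\mathrm{id}$ has the same degree as $\pi$. By the Künneth formula, it induces an isomorphism on cohomology only if $\pi$ does. This gives (1) and (2).

For (3), let $g$ be a height function on $S^6$. The Lagrangians $L_0\times S^6$ and $L_1\times\operatorname{graph}(dg)$ satisfy the hypotheses and meet transversally in $2|L_0\cap L_1|$ points. So
$$2|L_0\cap L_1|\ge\dim H^*(N\times S^6;\mathbb K)=2\dim H^*(N;\mathbb K).\qquad∎$$
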